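\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mass}{\mathbb{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Iloc}[2]{\mathbf{I}_{\mathrm{loc},#2}(#1)}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\rstr}{\mathbin{\llcorner}}
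\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[GH and IF limits without charts]{A chart-free proof that Gromov--Hausdorff and intrinsic flat limits agree for $\RCD(K,N)$ and Kato spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mondino and Perales proved that, along a non-collapsing sequence of oriented $\RCD(K,N)$ spaces, or of oriented manifolds with a strong Kato bound, the orienting currents subconverge in the local flat topology to an orientation of the pointed Gromov--Hausdorff limit. We give a short proof that uses no charts. We attach to a current a multiplicity at each scale, which varies continuously and is an integer for cycles in $\R^N$. If mass were lost in the limit, this multiplicity would take a fixed value in $(0,1)$ at some intermediate scale. Blowing up at that scale would give an integral cycle in $\R^N$ with non-integer multiplicity.
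\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Sormani--Wenger \cite{SW1} discovered that a Ricci curvature bound can prevent oriented manifolds from cancelling in the limit. They showed that the Gromov--Hausdorff and intrinsic flat limits of a non-collapsing sequence of closed oriented manifolds with non-negative Ricci curvature agree. Matveev--Portegies \cite{MP17} allowed any lower Ricci bound and identified the mass of the limit current with $\haus^N$. Honda \cite{Honda} treated non-compact limits by means of differential forms. For non-collapsed $\RCD(K,N)$ spaces without boundary, Brena--Bru\`e--Pigati \cite{BBP} proved the stability of orientability by a topological argument, and Mondino--Perales \cite{MP26} proved the convergence of the orienting currents, also covering strong Kato limits. More recently, Cavallucci--Marti--Mondino--Perales \cite{CMMP} constructed orienting currents from topological orientations in a wider class of spaces.

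This paper gives a simpler proof of the two convergence theorems of \cite{MP26}. We use their notion of orientation; the terminology on currents is recalled in Section~\ref{ss:currents}.

\begin{definition}
An \emph{orientation} of $(X,\dist,\haus^N)$ is a locally integral current $T\in\Iloc{X}{N}$ with $\partial T=0$, $\|T\|=\haus^N$ and $\set(T)=X$. If one exists, the space is \emph{orientable and without boundary in the sense of currents}.
\end{definition}

In the statements below, currents converge in a Banach space that contains all the spaces isometrically and in which the pointed Gromov--Hausdorff (pGH) convergence is realized.

\begin{theorem}[{\cite[Theorem 1.5]{MP26}}]\label{thm:RCD}
Let $(X_i,\dist_i,\haus^N,x_i)$ be $\RCD(K,N)$ spaces with orientations $T_i$, and suppose that $(X_i,\dist_i,x_i)\to(X,\dist,x)$ in the pGH sense. Then exactly one of the following occurs.
\begin{itemize}
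\item \emph{Collapsing:} $\haus^N(B_1(x_i))\to0$, and $T_i\to0$ in the local flat topology.
\item \emph{Non-collapsing:} $\lim_i\haus^N(B_1(x_i))>0$, and a subsequence of $(T_i)$ converges in the local flat topology to an orientation $T$ of $(X,\dist,\haus^N)$. In particular $T\neq0$.
\end{itemize}
\end{theorem}

In \cite{MP26} the $X_i$ are also assumed to have no boundary in the sense of tangent cones. We shall not need this.

For the second theorem, let $(M,g)$ be a complete manifold of dimension $N\ge2$ without boundary. Write $H$ for its heat kernel and $\mathrm{Ric}_-$ for the negative part of the least Ricci eigenvalue, and put
\[
\mathrm k_t(M,g):=\sup_{y\in M}\int_0^t\!\!\int_M H(s,y,z)\,\mathrm{Ric}_-(z)\di\vol_g(z)\di s .
\]
A sequence $(M_i,g_i,x_i)$ satisfies a \emph{strong Kato bound} if $\mathrm k_t(M_i,g_i)\le f(t)$ for all $i$ and all $t\in(0,t_0]$, where $f$ is non-decreasing, $f(t_0)\le 1/(N-2)$ and $\int_0^{t_0}f(t)\,t^{-1}\di t<\infty$. It is \emph{non-collapsing} if $\inf_i\vol_{g_i}(B_{\sqrt{t_0}}(x_i))>0$.

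\begin{theorem}[{\cite[Theorem 1.6]{MP26}}]\label{thm:Kato}
Let $(M_i,g_i,x_i)$ be a non-collapsing sequence of complete oriented $N$-manifolds with a strong Kato bound, converging to $(X,\dist,x)$ in the pGH sense. Let $T_i$ be the current of integration over $M_i$. Then a subsequence of $(T_i)$ converges in the local flat topology to an orientation $T$ of $(X,\dist,\haus^N)$. In particular $T\ne0$.
\end{theorem}

The difficulty in both theorems is the lower bound $\|T\|\ge\haus^N$. In \cite{MP17,MP26} it comes from showing that certain almost isometric maps to $\R^N$ have degree $\pm1$. For this, \cite{MP17} uses Colding's theorem that distance coordinates on a smooth manifold are almost onto. In \cite{MP26} the maps are harmonic splitting maps. They are shown to be homeomorphisms and, in the $\RCD$ case, are decomposed into biLipschitz pieces by means of the transformation theorem.

Our proof constructs no map to $\R^N$. It needs no harmonic functions, Reifenberg theorem or degree theory, and it treats the two classes together. Curvature enters only through the standard volume theory recalled in Section~\ref{ss:volume}, which does not involve orientations. The uniqueness of orientations, also proved in \cite{MP26}, is a separate result that we neither use nor reprove.

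\subsection*{Organization of the paper and ideas of the proofs}

Section~\ref{s:prelim} states the results we quote and extracts a limit current $T$ with $\|T\|\le\haus^N$. Section~\ref{s:mult} introduces a number $\Theta_T(y,r)$, the multiplicity of $T$ at the point $y$ and the scale $r$. Section~\ref{s:proofs} contains the main argument. If $T$ has lost mass at a regular point, then at suitable nearby points $\Theta_{T_i}$ is below some $\theta<1$ at a small scale. At much smaller scales it is above $\theta$, because $\|T_i\|=\haus^N$. So it equals $\theta$ at a scale in between. The blow-up at that scale is $\R^N$, where multiplicities are integers.

Several ideas are borrowed. The use of an integer-valued quantity that is stable under flat convergence comes from \cite{MP17}. The number $\Theta_T$ plays a role similar to that of the filling volumes in \cite{SW1,PS}. Selecting an intermediate scale by continuity is a classical device in blow-up analysis, used for instance by Preiss \cite{Preiss}. Lemma~\ref{lem:blowup} is the usual consequence of volume convergence, going back to Cheeger--Colding \cite{CC}. Lemma~\ref{lem:compact} is routine and uses the same tools as its counterpart in \cite{MP26}.

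\section{Preliminaries}\label{s:prelim}

\subsection{RCD spaces and Kato limits}\label{ss:volume}

All the spaces $X_i$, $M_i$, $X$ are proper and geodesic. Each carries its own measure $\haus^N$, which on a manifold is the Riemannian volume. We may assume $K\le0$. Set
\[
\V(y,r):=\frac{\haus^N(B_r(y))}{\omega_Nr^N},
\]
and call $y$ \emph{regular} if $\V(y,r)\to1$ as $r\downarrow0$.

Pointed measured Gromov--Hausdorff (pmGH) convergence means that the $X_i$ and $X$ embed isometrically in a space $Y$ so that $x_i\to x$, $B_R(x_i)\to B_R(x)$ in Hausdorff distance for each $R$, and the measures converge weakly. We take $Y$ to be the union of these spaces, so that $Y$ is proper. If $X_i\ni y_i\to y\in X$, then
\begin{equation}\label{eq:balls}
\haus^N(B_r(y))\le\liminf_i\haus^N(B_r(y_i))\le\limsup_i\haus^N(B_r(y_i))\le\haus^N(\overline B_r(y)).
\end{equation}

Kato bounds are related to the $\RCD$ condition by the following result of Carron--Mondello--Tewodrose.

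\begin{theorem}[{\cite[Theorem A]{CMT2}}]\label{thm:timechange}
If $\kappa:=\mathrm k_t(M,g)<1/(3(N-2))$, there is $h\in C^2(M)$ with $0\le h\le4\kappa$ such that $(M,e^{2h}g,e^{2h}\vol_g)$ is an $\RCD(-4\kappa/t,\,N+4(N-2)^2\kappa)$ space.
\end{theorem}

A strong Kato bound forces $f(t)\to0$ as $t\downarrow0$. We may therefore shrink $t_0$ to make $f(t_0)$ as small as we wish. By Theorem~\ref{thm:timechange} and the Bishop--Gromov inequality, this preserves non-collapsing. For the same reason, Gromov's precompactness theorem applies to sequences with a strong Kato bound.

\begin{theorem}\label{thm:volume}
Let $(X_i,\dist_i,x_i)\to(X,\dist,x)$ in the pGH sense. Assume that the sequence is non-collapsing, and consists either of $\RCD(K,N)$ spaces with measure $\haus^N$ or of manifolds with a strong Kato bound. Then the following hold.
\begin{enumerate}[\rm(V1)]
\item $(X_i,\dist_i,\haus^N,x_i)\to(X,\dist,\haus^N,x)$ in the pmGH sense.
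\item There is a function $\delta$, with $\delta(\rho)\to0$ as $\rho\downarrow0$, such that
\[
\V(y,r)\ge(1-\delta(\rho))\,\V(y,\rho)
\]
for all $i$, all $y\in X_i$, all small $\rho$ and all $0<r\le\rho/2$.
\item On each $X_i$ and on $X$, the measure $\haus^N$ has full support and is locally doubling. Almost every point of $X$ is regular.
\end{enumerate}
\end{theorem}

Statement (V1) is the extension of Colding's volume convergence theorem proved in \cite[Theorem 1.2]{DPG} for $\RCD$ spaces and in \cite{CMT1}, \cite[Proposition 5.9 and its proof]{CMT2} for Kato bounds. Statement (V2) is the Bishop--Gromov inequality \cite[Theorem 2.3]{Sturm}, respectively \cite[Theorem C and Proposition 4.1]{CMT2}. For (V3), each of the spaces is $\RCD(K',N')$ with $N'<N+1$, up to changing the distance and the measure by bounded factors; for Kato limits this is \cite[Corollary B]{CMT2}. This gives full support and doubling. It also makes $X$ countably $\haus^N$-rectifiable \cite{MN}, so the density of $\haus^N$ is one almost everywhere \cite{Kirchheim}.

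\begin{theorem}[Volume rigidity {\cite[Corollary 1.7]{DPG}}]\label{thm:rigid}
If $(W,\dist,\haus^N)$ is an $\RCD(0,N)$ space and some $w\in W$ satisfies $\V(w,R)\ge1$ for all $R>0$, then $W$ is isometric to $\R^N$.
\end{theorem}

\subsection{Metric currents}\label{ss:currents}

We write $\bI_N(Z)$ for the integral currents of Ambrosio--Kirchheim \cite{AK} on a complete metric space $Z$, and $\Iloc{Z}{N}$ for the locally integral currents of Lang--Wenger \cite{LW}. On proper spaces the latter are those of Lang \cite{Lang}.

A current $T$ acts on pairs $(\varphi,\pi)$, where $\varphi$ is Lipschitz with bounded support and $\pi=(\pi_1,\dots,\pi_N)$ is a tuple of Lipschitz functions. Weak convergence means convergence on each such pair. The boundary is given by $\partial S(\varphi,\pi)=S(\sigma,\varphi,\pi)$, where $\sigma$ is any cut-off function equal to $1$ on $\spt\varphi$. A \emph{cycle} is a current with zero boundary.

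Let $\Pi$ be the set of $N$-tuples of $1$-Lipschitz functions. The mass measure of an open set $O$ is
\begin{equation}\label{eq:massdef}
\|T\|(O)=\sup\sum_\lambda T(\varphi_\lambda,\pi^\lambda),
\end{equation}
where the supremum runs over finite families with $\pi^\lambda\in\Pi$, $\spt\varphi_\lambda\subset O$ and $\sum_\lambda|\varphi_\lambda|\le1$. One has
\begin{equation}\label{eq:massineq}
|T(\varphi,\pi)|\le\int|\varphi|\di\|T\|\qquad\text{for }\pi\in\Pi .
\end{equation}
We write $\mass(T):=\|T\|(Z)$, and $\set(T)$ for the set of points $y$ at which $\liminf_{r\downarrow0}r^{-N}\|T\|(B_r(y))>0$. Currents on a closed subset of $Z$ are identified with currents on $Z$ supported in that subset.

We use four classical facts. In the first two, $Y$ is proper.
\begin{enumerate}[(C1)]
\item \emph{Compactness} \cite[Theorems 5.2 and 8.5]{AK}, \cite[Theorem 8.10]{Lang}. A sequence $T_i\in\Iloc{Y}{N}$ with $\|T_i\|+\|\partial T_i\|$ uniformly bounded on each ball subconverges weakly to an element of $\Iloc{Y}{N}$.
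\item \emph{Slicing} \cite[Theorem 5.6]{AK}, \cite[Section 6]{Lang}. If $D\in\Iloc{Y}{N}$ is a cycle, $x\in Y$ and $R>0$, there is $t\in(R,R+1)$ such that $E:=D\rstr\overline B_t(x)$ belongs to $\bI_N(Y)$ and $\mass(\partial E)\le\|D\|(B_{R+1}(x))$.
\item \emph{Weak convergence implies flat convergence} \cite[Theorem 1.4]{Wenger}. Let $Z$ be a Banach space, and let $E_i\to E$ weakly in $\bI_N(Z)$ with $\mass(E_i)+\mass(\partial E_i)$ bounded. Then $E_i-E=U_i+\partial S_i$, where $U_i\in\bI_N(Z)$, $S_i\in\bI_{N+1}(Z)$ and $\mass(U_i)+\mass(S_i)\to0$.
\item \emph{Constancy} \cite[Theorem 7.2]{Lang}. Every cycle $T\in\Iloc{\R^N}{N}$ has the form $T(\varphi,\pi)=k\int\varphi\det D\pi\di\Leb^N$ with $k\in\mathbb Z$.
\end{enumerate}

\subsection{Local flat topology and pGH convergence}

Following \cite{LW}, we say that $T_i\to T$ in the \emph{local flat topology} of $Z$ if for each bounded closed $B\subset Z$ there are $S_i\in\Iloc{Z}{N+1}$ with
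\begin{equation}\label{eq:locflat}
\|T-T_i-\partial S_i\|(B)+\|S_i\|(B)\to0 .
\end{equation}

\begin{lemma}\label{lem:compact}
Let $(X_i,\dist_i,\haus^N,x_i)\to(X,\dist,\haus^N,x)$ in the pmGH sense, realized in a proper space $Y$, and embed $Y$ isometrically in the Banach space $Z=\ell^\infty(Y)$. Let $T_i\in\Iloc{X_i}{N}$ be cycles with $\|T_i\|=\haus^N$. Then a subsequence converges in the local flat topology of $Z$ to a cycle $T\in\Iloc{X}{N}$ with $\|T\|\le\haus^N$.
\end{lemma}

\begin{proof}
The measures $\|T_i\|$ converge weakly, so they are uniformly bounded on balls. By (C1), a subsequence of $(T_i)$ converges weakly to a cycle $T\in\Iloc{Y}{N}$. Passing to the limit in \eqref{eq:massineq} gives $|T(\varphi,\pi)|\le\int_X|\varphi|\di\haus^N$ for $\pi\in\Pi$. By \eqref{eq:massdef}, $\|T\|\le\haus^N\rstr X$. In particular $T$ is a current on $X$.

Fix $R\in\mathbb N$ and apply (C2) to the cycles $T-T_i$. We obtain $E_i\in\bI_N(Y)$, supported in $\overline B_{R+1}(x)$ and equal to $T-T_i$ on $B_R(x)$, with $\mass(E_i)+\mass(\partial E_i)$ bounded. By (C1), a subsequence converges weakly to some $E\in\bI_N(Y)$. Since $T-T_i\to0$ weakly, $E$ vanishes on $B_R(x)$. Write $E_i-E=U_i+\partial S_i$ as in (C3). Then $T-T_i-\partial S_i$ agrees with $U_i$ on the ball $B_R(x)$ of $Z$, so \eqref{eq:locflat} holds for every $B$ inside this ball. A diagonal argument in $R$ concludes the proof.
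\end{proof}

\section{Blow-ups at regular points and multiplicity at a given scale}\label{s:mult}

\subsection{Blow-ups at regular points}

Near a regular point of the limit, the approximating spaces look Euclidean at all small scales. This is the only geometric lemma we need.

\begin{lemma}\label{lem:blowup}
In the setting of Theorem~\ref{thm:volume}, let $p\in X$ be regular, let $X_i\ni y_i\to p$, and let $s_i$ be any positive numbers tending to $0$. Then a subsequence of $(X_i,\dist_i/s_i,\haus^N,y_i)$ converges to $(\R^N,|\cdot|,\Leb^N,0)$ in the pmGH sense.
\end{lemma}

\begin{proof}
Fix $R>0$. For small $\rho$, (V2) and \eqref{eq:balls} give
\[
\liminf_i\V(y_i,Rs_i)\ge(1-\delta(\rho))\,\V(p,\rho),
\]
and the right-hand side tends to $1$ as $\rho\downarrow0$. So the rescaled sequence is non-collapsing. For $s_i\le1$ it satisfies the same curvature assumption as the original one; in the Kato case this is because $\mathrm k_t(M,s^{-2}g)=\mathrm k_{s^2t}(M,g)$. By Gromov's theorem and (V1), it subconverges in the pmGH sense to some $(W,\dist_W,\haus^N,w)$. By \eqref{eq:balls}, $\V(w,R)\ge1$ for all $R$.

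By Theorem~\ref{thm:rigid}, it remains to see that $W$ is $\RCD(0,N)$. In the first class, the rescaled spaces are $\RCD(s_i^2K,N)$. In the second, apply Theorem~\ref{thm:timechange} to the rescaled manifolds with $t=1$, so that $\kappa\le f(s_i^2)\to0$. After multiplying distances and measures by factors that tend uniformly to $1$, they become $\RCD(-\varepsilon_i,N+\varepsilon_i)$ spaces with $\varepsilon_i\to0$. In both cases the stability of the $\RCD$ condition \cite{Sturm,GMS} applies.
\end{proof}

\subsection{Multiplicity at a given scale}

In this subsection $X$ is a proper space on which $\haus^N$ is locally finite, is locally doubling and has full support.

\begin{definition}
For $y\in X$ and $r>0$, let $\varphi_{y,r}:=\max\{r-\dist(y,\cdot),0\}$. The \emph{multiplicity of $T\in\Iloc{X}{N}$ at the point $y$ and the scale $r$} is
\[
\Theta_T(y,r):=\frac{A_T(y,r)}{\int_X\varphi_{y,r}\di\haus^N},
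\qquad\text{where}\qquad
A_T(y,r):=\sup_{\pi\in\Pi}T(\varphi_{y,r},\pi).
\]
\end{definition}

Since $1$-Lipschitz functions have $1$-Lipschitz extensions, $A_T$ can be computed in any space containing $X$.

The multiplicity is invariant under scaling. Replace $\dist$ by $\dist/s$ and $r$ by $r/s$, keeping the same functional $T$. Then $\|T\|$ and $\haus^N$ are both multiplied by $s^{-N}$, while the numerator and the denominator of $\Theta_T$ are both multiplied by $s^{-N-1}$.

\begin{lemma}[Integrality]\label{lem:integer}
If $T\in\Iloc{\R^N}{N}$ is a cycle, then $\Theta_T(0,1)\in\mathbb Z$.
\end{lemma}

\begin{proof}
Let $k$ be given by (C4). For $\pi\in\Pi$, Hadamard's inequality gives $|\det D\pi|\le1$, and linear isometries attain both values $\pm1$. Hence $\Theta_T(0,1)=|k|$.
\end{proof}

\begin{lemma}[Continuity]\label{lem:cont}
The function $r\mapsto\Theta_T(y,r)$ is continuous. Moreover, if $T_i\to T$ as in Lemma~\ref{lem:compact} and $X_i\ni y_i\to y\in X$, then $\Theta_{T_i}(y_i,r)\to\Theta_T(y,r)$ for each $r>0$.
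\end{lemma}

\begin{proof}
We have $|\varphi_{y,r}-\varphi_{y',r'}|\le\dist(y,y')+|r-r'|$. By \eqref{eq:massineq}, $A_T$ is continuous in $(y,r)$, also when $y$ ranges over a larger space $Z$. The denominator is continuous and positive. This proves the first claim.

For the second, the denominators converge because the measures converge weakly and $\varphi_{y_i,r}\to\varphi_{y,r}$ uniformly. Take $B=\overline B_{r+2}(y)\subset Z$ and $S_i$ as in \eqref{eq:locflat}. Take a cut-off $0\le\sigma\le1$, supported in $B$ and equal to $1$ on $\overline B_{r+1}(y)$. For large $i$ and all $\pi\in\Pi$,
\[
(T-T_i)(\varphi_{y_i,r},\pi)=(T-T_i-\partial S_i)(\varphi_{y_i,r},\pi)+S_i(\sigma,\varphi_{y_i,r},\pi).
\]
Since $\varphi_{y_i,r}$ is $1$-Lipschitz and bounded by $r$, it follows that
\[
|A_T(y_i,r)-A_{T_i}(y_i,r)|\le r\,\|T-T_i-\partial S_i\|(B)+\|S_i\|(B)\to0 .
\]
Finally, $A_T(y_i,r)\to A_T(y,r)$ by the first paragraph.
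\end{proof}

To study small scales, note that $\varphi_{y,r}=\int_0^r\mathbf 1_{B_t(y)}\di t$. Hence, if $h$ is a bounded measurable function and $y$ is a Lebesgue point of $h$,
\begin{equation}\label{eq:Lebesgue}
\lim_{r\downarrow0}\frac{\int\varphi_{y,r}\,h\di\haus^N}{\int\varphi_{y,r}\di\haus^N}=h(y).
\end{equation}
Almost every $y$ is such a point, because $\haus^N$ is locally doubling.

\begin{lemma}[Small scales]\label{lem:small}
Let $\|T\|=\haus^N$ and $\theta\in(0,1)$. Then the points $y$ with $\liminf_{r\downarrow0}\Theta_T(y,r)>\theta$ are dense in $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:massineq}, for each $\pi\in\Pi$ there is a function $h_\pi$ with $|h_\pi|\le1$ such that $T(\varphi,\pi)=\int\varphi\,h_\pi\di\haus^N$ for all $\varphi$. Let $O$ be an open ball. If $|h_\pi|\le\theta$ held almost everywhere in $O$ for every $\pi$, then \eqref{eq:massdef} would give $\|T\|(O)\le\theta\haus^N(O)$, which is false. So, changing the sign of $\pi_1$ if necessary, some $h_\pi$ has a Lebesgue point $y\in O$ with $h_\pi(y)>\theta$. By \eqref{eq:Lebesgue}, $\liminf_{r\downarrow0}\Theta_T(y,r)\ge h_\pi(y)>\theta$.
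\end{proof}

\section{Proofs of Main Results}\label{s:proofs}

\subsection{No mass is lost}

\begin{proposition}\label{prop:mass}
In the setting of Theorem~\ref{thm:volume}, let $T_i$ be orientations of the $X_i$, and let $T_i\to T$ as in Lemma~\ref{lem:compact}. Then $\|T\|=\haus^N$.
\end{proposition}

\begin{proof}
Write $\|T\|=h\,\haus^N$ with $0\le h\le1$, and suppose that $h<1$ on a set of positive measure. By (V3) there is a regular point $p\in X$ that is a Lebesgue point of $h$ with $h(p)<1$. Fix $\theta\in(h(p),1)$. By \eqref{eq:massineq} and \eqref{eq:Lebesgue},
\[
\Theta_T(p,1/j)<\theta\qquad\text{for all large }j .
\]
By Lemma~\ref{lem:small}, we can choose points $y_i\in X_i$ with $y_i\to p$ and
\[
\liminf_{r\downarrow0}\Theta_{T_i}(y_i,r)>\theta .
\]
By Lemma~\ref{lem:cont}, there are indices $i_j\uparrow\infty$ with $\Theta_{T_{i_j}}(y_{i_j},1/j)<\theta$. The intermediate value theorem then gives $s_j\in(0,1/j)$ such that
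\begin{equation}\label{eq:theta}
\Theta_{T_{i_j}}(y_{i_j},s_j)=\theta .
\end{equation}

Divide the distance of $X_{i_j}$ by $s_j$. The current $T_{i_j}$ is still a cycle with mass measure $\haus^N$, and \eqref{eq:theta} now says that its multiplicity at $y_{i_j}$ and scale $1$ is $\theta$. By Lemma~\ref{lem:blowup}, the rescaled spaces, pointed at $y_{i_j}$, subconverge to $\R^N$ in the pmGH sense. By Lemma~\ref{lem:compact}, the currents subconverge to a cycle $T_\infty\in\Iloc{\R^N}{N}$. Lemma~\ref{lem:cont} gives $\Theta_{T_\infty}(0,1)=\theta\in(0,1)$, contradicting Lemma~\ref{lem:integer}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:RCD} and Theorem \ref{thm:Kato}}

In Theorem~\ref{thm:RCD}, the limit of $\haus^N(B_1(x_i))$ exists by \cite[Theorem 1.2]{DPG}. If it is zero, the Bishop--Gromov inequality gives $\|T_i\|(B_R(x_i))\to0$ for every $R$. Thus \eqref{eq:locflat} holds with $T=0$ and $S_i=0$.

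In the non-collapsing case of Theorem~\ref{thm:RCD}, and in Theorem~\ref{thm:Kato} with $X_i=M_i$, Theorem~\ref{thm:volume} applies. By (V1) and Lemma~\ref{lem:compact}, a subsequence of $(T_i)$ converges in the local flat topology to a cycle $T\in\Iloc{X}{N}$. By Proposition~\ref{prop:mass}, $\|T\|=\haus^N$.

Finally, let $p\in X$ be arbitrary, and fix a small $\rho$ with $\delta(\rho)\le1/2$. Applying (V2) and \eqref{eq:balls} to points $y_i\to p$ gives
\[
\haus^N(\overline B_r(p))\ge\tfrac12\,(r/\rho)^N\,\haus^N(B_\rho(p))>0
\qquad\text{for }0<r\le\rho/2 .
\]
Hence $p\in\set(T)$. So $\set(T)=X$, and $T$ is an orientation of $(X,\dist,\haus^N)$. \qed

\begin{remark}
If the diameters are uniformly bounded, then $Y$ is compact and (C3) applies directly to the $T_i$, so the subsequence converges in the flat distance. In the non-collapsing case, $(X,\dist,T)$ is then its intrinsic flat limit in the sense of \cite{SW2}, and this limit has the same underlying space as the Gromov--Hausdorff limit. In the collapsing case $\mass(T_i)\to0$, and the intrinsic flat limit is the zero space.
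\end{remark}

\end{document}
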